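\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[mathscr]{euscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{asser}[theorem]{Assertion}
\numberwithin{equation}{section}

\newcommand{\ms}[1]{{\mathscr #1}}
\newcommand{\mf}[1]{{\mathfrak #1}}
\newcommand{\mb}[1]{{\mathbf #1}}
\newcommand{\bb}[1]{{\mathbb #1}}

\begin{document}

\title[Exact slow variables for Markov processes]{Exact slow variables
for Markov processes: model reduction without separation of time-scales}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a single Markov process, not necessarily reversible, on an
arbitrary Polish space $E$. Let $N$ be the largest number of starting
points which can be told apart, with error at most $\delta$, by looking
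at the process at time $1$. Assuming only that $N$ is finite, we
construct a projection $\phi:E\to\{0,1,\dots,r\}$, $r\le N$, with the
following property. If $\phi$ is observed at intervals of order
$\log N$, and an arbitrarily small fraction of the observations is
discarded by a local rule, what remains is \emph{exactly} a Markov
chain, and the process regenerates after each retained observation. The
resulting $r$-state model gives the stationary states without error and
approximates the resolvent, in total variation, at all time-scales much
longer than $\log^2N$. No spectral gap is assumed, and no constant
depends on the size of $E$ or on the mixing time. The bound on the
number of states and the logarithmic order of the lag are optimal.
\end{abstract}

\keywords{Metastability, slow variables, model reduction, regeneration}

\maketitle

\section{Introduction}

Two questions lie behind this work: how many states are needed to
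describe a large Markovian system over long times, and what must be
assumed for the description to be Markovian? They are common to the
theory of metastability and to the reduction of models in molecular
dynamics and in complex networks.

Beltr\'an and Landim \cite{bl2,bl7} formulated metastability through a
partition $\ms E_1,\dots,\ms E_r,\Delta$ of the state space. Little time
is spent in $\Delta$, and, once this time is removed, the label of the
set which contains the process is asymptotically a Markov chain. The
label is then called a slow variable. Landim and Xu \cite{lx} constructed
the slow variables of a sequence of non-reversible chains on a fixed
finite set. They left open whether the analysis could be carried out for
one given dynamics, as in \cite{ag,ce,lv}. In that situation there is no
limit to take, the state space may be enormous, and the time-scales need
not be separated.

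We show in this article that a slow variable exists nevertheless, and
that it can be made exactly Markovian. Choose any unit of time, and let
$N$ be the largest number of initial states which can still be
distinguished after one unit. We construct a partition with the following
properties.

\begin{itemize}
\item It has at most $N$ sets besides $\Delta$.
\item If the label is read at intervals of order $\log N$, a small
  fraction of the readings can be discarded in such a way that the others
  form a Markov chain. Together with their times they form a Markov
  renewal process. This holds for every initial state and over an
  infinite horizon.
\item One continuous-time chain on at most $N$ points describes the
  process at all time-scales much longer than $\log^2N$.
\end{itemize}

Exactness is what makes the reduction useful at long times. A model which
is wrong by $\epsilon$ at each step says nothing about transitions of
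probability much smaller than $\epsilon$, and in a metastable system these
are the transitions of interest. Here $\epsilon$ only measures the
proportion of discarded readings. The transition probabilities, however
small, carry no error.

One consequence is that the fixed finite state space of \cite{lx} is much
less restrictive than it appears: a sequence of chains for which $N$ stays
bounded reduces, along a subsequence, to the setting of that article.
Another is that any linear model of dimension $k$ which approximates the
transition operator at a single time, with an error smaller than $1$,
guarantees an exact Markovian model with at most $k$ states.

Earlier results for a fixed dynamics are of two kinds. The first are
approximate. Hilder and Sharma \cite{hs} estimate the error for a given
partition. Fornace and Lindsey \cite{fl} compress reversible chains,
without a spectral gap, with errors measured in the spectral and nuclear
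norms. Li, Lin and Ragone \cite{llr} reduce almost idempotent channels,
with an error which grows with the number of steps. Aristoff, Johnson and
Perez \cite{ajp} obtain a Markov renewal process in the limit of long
decorrelation times. The results of the second kind are exact. They
include trace processes \cite{bl2}, milestoning of jump processes
\cite{shg}, and the collective variables of Lu and Vanden-Eijnden
\cite{lv}, which preserve mean passage times. They do not bound at the same
time the number of states and the waiting times. The trace on a few points,
for instance, waits for the process to hit one of these points.

The closest predecessors of our theorem belong to the theory of
regeneration. Small sets \cite{orey} and the splitting technique of
Nummelin \cite{num} and of Athreya and Ney \cite{an} produce one
regeneration measure. Aldous, Lov\'asz and Winkler \cite{alw} showed that
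the time needed to reach one common measure from all initial states is
comparable to an averaged mixing time. This time is at least as long as
the metastable time-scales. Kendall and Montana \cite{km} proved that a
two-step transition density is a countable sum of products, with no bound
on the number of terms. Our result is a quantitative statement with many
regeneration measures, in which the mixing time plays no role.

The proof attaches to each point a description of its past and of its
future. Entropy estimates show that these descriptions hardly change in a
typical step. The idea of telescoping entropies for this purpose comes from
the study of harmonic functions \cite{kv,bdky}. A maximal packing, in the
spirit of Feinstein's coding argument \cite{fei}, then groups most points
in at most $N$ sets. On each of them the joint law of the past and the
future dominates a product measure, and splitting turns this domination
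into a regeneration.

Section \ref{sec2} contains the statements. Sections \ref{sec3} to
\ref{sec5} provide the tools, and the theorems are proved in Sections
\ref{sec6} to \ref{sec8}.

\section{Notation and main results}
\label{sec2}

Let $(X_t)$ be a time-homogeneous Markov process on a Polish space $E$.
Time is either continuous, with right-continuous paths, or discrete, in
which case we set $X_t=X_{\lfloor t\rfloor}$. Denote by $\bb P_x$,
$\bb P_\mu$ its laws and by $\bb E_x$, $\bb E_\mu$ the expectations. Let
$P(x,A)=\bb P_x[X_1\in A]$. The unit of time is arbitrary: each choice
gives a reduction.

The total variation norm of a signed measure is $\|\mu\|=|\mu|(E)$. For
kernels, $\|A\|=\sup_x\|A(x,\cdot)\|$, which is the operator norm on bounded
functions, and $A\le B$ means that $A(x,\cdot)\le B(x,\cdot)$ for all $x$.
Densities of one kernel with respect to another are always taken jointly
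measurable.

\subsection{The main assumption}

Fix $0<\delta<1/2$. Points $x_1,\dots,x_k$ are said to be
\emph{distinguishable} if there are disjoint Borel sets $D_1,\dots,D_k$ such
that
\begin{equation*}
P(x_i,D_i)\;\ge\;1-\delta\;,\quad 1\le i\le k\;.
\end{equation*}
Let $N_\delta(P)$ be the supremum of the integers $k$ for which such points
exist.

\begin{assumption}
\label{hyp}
The number $N=N_\delta(P)$ is finite.
\end{assumption}

\begin{remark}
\label{rm1}
The number $N$ can be bounded without knowing the stationary state. Each of
the following conditions implies that $N\le k$.
\begin{itemize}
\item[(a)] There is a measure $m$, of mass at most $(1-\delta)k$, such that
  $P(x,\cdot)\le m$ for all $x$.
\item[(b)] Among any $k+1$ initial states, two can be coupled so as to agree
  at time $1$ with probability larger than $2\delta$.
\item[(c)] There is a linear operator $P'$ of rank $k$ on the bounded Borel
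  functions such that $\|P-P'\|<1-2\delta$.
\end{itemize}
Indeed, for distinguishable points $m(D_i)\ge1-\delta$ and
$\|P(x_i,\cdot)\wedge P(x_j,\cdot)\|\le2\delta$. Moreover,
$\|Pf\|_\infty\ge(1-2\delta)\|f\|_\infty$ on the span of the indicators of
the sets $D_i$, so that $P'$ is injective on this span.
\end{remark}

\subsection{The partition}

Consider a Borel partition $\ms E_1,\dots,\ms E_r,\Delta$ of $E$. Let
$S=\{1,\dots,r\}$ and
\begin{equation*}
\phi(x)\;=\;\sum_{i\in S}i\,\mb 1\{x\in\ms E_i\}\;.
\end{equation*}
Consider also probability measures $\nu_i$ and Borel functions $u_i\ge0$,
$i\in S$, and let $u=\sum_iu_i$. We say that these objects form an
\emph{exact reduction} with $r$ states, lag $\ell\in\{1,2,\dots\}$ and defect
$\epsilon$ if two conditions hold. First, for all $x\in E$, $i\in S$ and
Borel sets $A$,
\begin{equation*}
\tag*{\bf (H1)}
\bb P_x\big[X_\ell\in\ms E_i\,,\,X_{2\ell}\in A\big]\;\ge\;u_i(x)\,\nu_i(A)\;.
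\end{equation*}
Second, for all $x\in E$ and all integers $T\ge1$,
\begin{equation*}
\tag*{\bf (H2)}
\bb E_x\Big[\sum_{t=0}^{T-1}\{1-u(X_t)\}\Big]\;\le\;\epsilon\,(T+\ell^2)\;.
\end{equation*}
According to (H1), on an event of probability $u(x)$ the label at time $\ell$
alone determines the law at time $2\ell$. According to (H2), this probability
is close to $1$ at most times. As $\bb P_x[X_\ell\in\Delta]\le1-u(x)$, the
fraction of time spent in $\Delta$ is small as well.

\begin{theorem}
\label{mt1}
Under Assumption \ref{hyp}, for every $0<\epsilon\le1/8$ there exists an exact
reduction with defect $\epsilon$ such that
\begin{equation*}
r\;\le\;N\;,\qquad
\ell\;\le\;\frac{C}{\delta^2\epsilon^6}\,\log\frac N{\delta\epsilon}\;,
\end{equation*}
where $C$ is a universal constant.
\end{theorem}

\begin{remark}
By Remark \ref{rm1}(c), the theorem has a purely linear consequence. If a
stochastic matrix is at distance less than $1/2$ from a matrix of rank $k$,
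then one of its powers, with exponent $O_\epsilon(\log 2k)$, dominates
entrywise a sum of $k$ nonnegative matrices of rank one which carries most of
the mass, in the sense of {\rm (H2)}.
\end{remark}

\subsection{The slow variable}

Fix an exact reduction with defect $\epsilon\le1/8$. Let
$\gamma_1,\gamma_2,\dots$ be independent, uniform on $\{0,\dots,\ell-1\}$ and
independent of the process. Set
\begin{equation*}
\sigma_1=\gamma_1\;,\quad\sigma_{k+1}=\sigma_k+2\ell+\gamma_{k+1}\;,\quad
Z_k=\phi(X_{\sigma_k+\ell})\;.
\end{equation*}
The observation $Z_k$ is made at the center of the $k$-th \emph{window}
$[\sigma_k,\sigma_k+2\ell]$. The random gaps prevent the observations from
resonating with a periodic motion.

By (H1), there are functions $p_i:E\times E\to[0,1]$ such that
\begin{equation}
\label{keep}
u_i(x)\,\nu_i(dy)\;=\;p_i(x,y)\,
\bb P_x\big[X_\ell\in\ms E_i\,,\,X_{2\ell}\in dy\big]\;.
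\end{equation}
Let $p_0=0$. Using independent coins, retain the $k$-th observation with
probability $p_{Z_k}(X_{\sigma_k},X_{\sigma_k+2\ell})$ and discard it otherwise.
Denote by $J_1,J_2,\dots$ the retained observations and by $R_1<R_2<\cdots$ the
right endpoints of their windows. The measures $\bb P_x$ now include the gaps
and the coins.

\begin{theorem}
\label{mt2}
The following statements hold for every initial state.
\begin{itemize}
\item[(a)] The expected number of discarded observations among the first $k$ is
  at most $\epsilon(3k+\ell)$. Moreover, $\bb P_x[R_1>3\ell^2j]\le2^{-j}$ for all
  integers $j\ge1$.
\item[(b)] Given $(J_1,R_1),\dots,(J_k,R_k)$ and the path up to time $R_k-2\ell$,
  the process seen from time $R_k$ on, with its subsequent gaps and coins, has
  law $\bb P_{\nu_{J_k}}$.
\end{itemize}
In particular, $(J_k,R_k)$ is a Markov renewal process, and $(J_k)$ is a Markov
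chain on $S$ with transition matrix $Q(i,j)=\bb P_{\nu_i}[J_1=j]$.
\end{theorem}

\subsection{The reduced chain, all longer time-scales}

Let $d(i)=\bb E_{\nu_i}[R_1]$. Define Markov kernels $U$, from $E$ to $S$, and
$V$, from $S$ to $E$, by
\begin{equation*}
U(x,i)\;=\;\bb P_x[J_1=i]\;,\qquad
Vf(i)\;=\;\frac1{d(i)}\,\bb E_{\nu_i}\Big[\int_0^{R_1}f(X_t)\,dt\Big]\;.
\end{equation*}
Let $e_k$ be mean-one exponential variables, independent of each other and of
everything else. Set $\bar R_1=0$, $\bar R_{k+1}=\bar R_k+d(J_k)e_k$, and
$Y_t=J_k$ for $\bar R_k\le t<\bar R_{k+1}$. Then $(Y_t)$ is the Markov chain on
$S$ which starts from $U(x,\cdot)$ and jumps from $i$ to $j\ne i$ at rate
$Q(i,j)/d(i)$. Let
\begin{equation*}
G_\lambda f(x)\;=\;\lambda\int_0^\infty e^{-\lambda t}\,\bb E_x[f(X_t)]\,dt\;,
\end{equation*}
so that $G_\lambda(x,\cdot)$ is the law of the process at an exponential time of
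mean $1/\lambda$. Denote by $\bar G_\lambda$ the same kernel for $(Y_t)$.

\begin{theorem}
\label{mt3}
For all $\lambda>0$, $t>0$, $x\in E$ and Borel functions $f\ge0$,
\begin{gather}
\label{res}
\big\|G_\lambda-U\,\bar G_\lambda\,V\big\|\;\le\;21\,\ell\,\sqrt\lambda\;,\\
\label{clock}
\bb E_x\Big[\max_{k:R_k\le t}|R_k-\bar R_k|\Big]\;\le\;9\,\ell\sqrt t+36\,\ell^2\;,\\
\label{green}
\bb E_x\Big[\int_{R_1}^\infty f(X_t)\,dt\Big]\;=\;
\bb E_x\Big[\int_0^\infty Vf(Y_t)\,dt\Big]\;.
\end{gather}
\end{theorem}

\begin{remark}
The chain $(Y_t)$ runs through exactly the retained values of the slow variable,
and by \eqref{clock} its clock is accurate at all times $t\gg\ell^2$. Letting
$\lambda\downarrow0$ in \eqref{res}, we see that every stationary state of
$(X_t)$ equals $\bar\mu V$ for some stationary state $\bar\mu$ of $(Y_t)$. We refer
to \cite{lms} for the role of resolvents in metastability. The exponential time
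cannot be replaced by a deterministic one in this generality, since $(X_t)$ may be
periodic.
\end{remark}

The hypothesis of \cite{lx} on a sequence of irreducible chains on a fixed finite
set is that the set of positive jump rates is fixed and that the ratio of any two
monomials of equal degree in these rates converges in $[0,\infty]$.

\begin{corollary}
\label{cor}
Let $(X^a_t)$, $a\ge1$, be irreducible continuous-time chains on finite sets of
arbitrary size, with semigroups $P^a_t$. Suppose that
$N_\delta(P^a_{\tau_a})\le N$ for some times $\tau_a$. Along a subsequence, there
are irreducible chains $(Y^a_t)$ on a fixed set with at most $N$ points, which
satisfy the hypothesis of \cite{lx}, and Markov kernels $U_a$, $V_a$ such that
\begin{equation*}
\lim_{a\to\infty}\big\|G^a_{1/t_a}-U_a\,\bar G^a_{1/t_a}V_a\big\|\;=\;0
\quad\text{whenever}\quad t_a/\tau_a\to\infty\;.
\end{equation*}
\end{corollary}

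The recursive procedure of \cite{lx} may thus be applied to $(Y^a_t)$ to analyze
the original chains at all time-scales beyond $\tau_a$.

\subsection{Optimality}

\begin{theorem}
\label{mt4}
{\rm (a)} Every exact reduction satisfies
$r\ge(1-\delta-2\epsilon)\,N_\delta(P^{3\ell^2})$.

{\rm (b)} For every $C_0\ge1$ there are $c>0$ and finite Markov chains, with $N$
arbitrarily large, such that every exact reduction with $r\le C_0N$ and
$\epsilon\le1/2$ has lag $\ell\ge c\log N$.
\end{theorem}

\begin{remark}
By part {\rm (a)}, Assumption \ref{hyp} is necessary up to a change of the unit of
time. The least number of states of a reduction with the lag of Theorem \ref{mt1}
lies, up to a constant factor, between the numbers of points distinguishable at
times $1$ and $O(\log^2N)$. The identity matrix shows that $r=N$ may be needed. We
do not claim that the powers of $\delta$ and $\epsilon$, or the term $\ell^2$ in
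{\rm (H2)}, are optimal, and we do not discuss the cost of computing the
reduction.
\end{remark}

\section{What does Assumption \ref{hyp} provide?}
\label{sec3}

We show in this section that, up to a small error, the laws of the process are
dominated by one measure of mass $O(N)$. We then fix the parameters and a
reference measure.

\begin{lemma}
\label{dom}
There exists a measure $m$, $1\le m(E)\le4N/\delta$, with the following property.
For every $n\ge1$ there is a kernel $0\le K\le P^n$ such that, for all $x$,
\begin{equation*}
K(x,\cdot)\;\le\;m\;,\qquad K(x,E)\;\ge\;1-(1-\delta/2)^n\;.
\end{equation*}
\end{lemma}

\begin{proof}
Let $m_0=0$. As long as possible, choose a point $x_k$ such that
$\|P(x_k,\cdot)\wedge m_{k-1}\|<\delta/2$, and set $m_k=m_{k-1}+P(x_k,\cdot)$. By
the Hahn decomposition, there is a set $A_k$ for which
$P(x_k,A_k^c)+m_{k-1}(A_k)<\delta/2$. Suppose that $2N$ points can be chosen. The
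sets $D_k=A_k\setminus\bigcup_{k<j\le2N}A_j$ are disjoint, and
\begin{equation*}
\sum_{k=1}^{2N}P(x_k,D_k^c)\;\le\;
\sum_{k=1}^{2N}\big\{P(x_k,A_k^c)+m_{k-1}(A_k)\big\}\;<\;N\delta\;.
\end{equation*}
Hence more than $N$ indices satisfy $P(x_k,D_k^c)\le\delta$, which contradicts the
definition of $N$.

The procedure therefore stops at a measure $m'$ with $1\le m'(E)<2N$, and the
kernel $P_0(x,\cdot)=P(x,\cdot)\wedge m'$ has mass at least $\delta/2$ for all $x$.
Let $P_1=P-P_0$ and
\begin{equation*}
m\;=\;\sum_{j\ge0}m'P_1^j\;,\qquad
K\;=\;P^n-P_1^n\;=\;\sum_{j=0}^{n-1}P^{n-1-j}P_0P_1^j\;.
\end{equation*}
The claims follow because $P_1(x,E)\le1-\delta/2$ and $P_0(x,\cdot)\le m'$.
\end{proof}

\smallskip\noindent\emph{The parameters}. Given $0<\epsilon\le1/8$, set
\begin{equation*}
\rho=\frac\epsilon{20}\;,\quad\eta=\frac{\rho^2}3\;,\quad
s=\frac{\delta\eta\rho}5\;,\quad
n=\Big\lceil\frac{100}{s^2}\log\frac Ns\Big\rceil\;,\quad
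\ell=2n\;,\quad\theta=e^{-s/\ell}\;.
\end{equation*}
This value of $\ell$ obeys the bound of Theorem \ref{mt1}. From now on $K$ is the
kernel of Lemma \ref{dom} for this $n$. Note that $K(x,E)\ge1-s$.

\smallskip\noindent\emph{The reference measure}. A stationary state may give
arbitrarily small weight to regions where the process stays for a long time. We use
instead
\begin{equation*}
\pi\;=\;\sum_{j\ge0}\theta^j\,mP^j\;,\qquad M\;=\;\pi(E)\;,\qquad
\Gamma\;=\;\ell\log(6M)\;.
\end{equation*}
Clearly,
\begin{equation}
\label{exc}
K(x,\cdot)\;\le\;\pi\;,\qquad\theta\,\pi P\;\le\;\pi\;.
\end{equation}
As $1-\theta\ge s/4n$ and $s\le\delta$, we have $1\le M\le16Nn/s^2$. Since
$s\le10^{-4}$, it follows that $6M\le10^4Ns^{-4}\log(N/s)\le(N/s)^6$. Therefore,
\begin{equation}
\label{par}
\log(6M)\;\le\;s^2n/8\;,\qquad\ell\;\le\;\Gamma\;\le\;s^2\ell^2/16\;.
\end{equation}

\section{Time reversal and entropy}
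\label{sec4}

We define in this section the past and the future of a point, and we prove that they
change little in a typical step.

If $0\le A\le P^j$, then $\theta^j\pi A\le\pi$ by \eqref{exc}. By disintegration,
there is a sub-Markov kernel $A^*$, unique up to a $\pi$-null set, such that
\begin{equation}
\label{adj}
\pi(dw)\,A^*(w,dx)\;=\;\theta^j\,\pi(dx)\,A(x,dw)\;.
\end{equation}
The exponent $j$ is $1$ for $P$ and $n$ for $K$. Exponents add up in products, and
$B^*A^*$ is a version of $(AB)^*$. Fix a version of $P^*$. By \eqref{exc}, the bounds
$K^*(w,\cdot)\le\pi$ and $K^*(w,\cdot)\le(P^*)^n(w,\cdot)$ hold for $\pi$-almost all
$w$. Setting $K^*(w,\cdot)=0$ on the exceptional set, we may assume that they hold for
all $w$. Let
\begin{equation*}
W\;=\;\frac1n\sum_{j=0}^{n-1}P^jKP^{n-1-j}\;,\qquad
W^*\;=\;\frac1n\sum_{j=0}^{n-1}(P^*)^jK^*(P^*)^{n-1-j}\;.
\end{equation*}
These two kernels are related by \eqref{adj} with exponent $\ell-1$, and
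\begin{equation}
\label{W}
W\le P^{\ell-1}\;,\qquad W^*\le(P^*)^{\ell-1}\;,\qquad W(x,E)\ge1-s\;.
\end{equation}
For $z$, $w\in E$, define the sub-probability measures
\begin{equation*}
\hat a_z=W^*(z,\cdot)\;,\quad\hat b_z=PW(z,\cdot)\;,\qquad
a_w=P^*W^*(w,\cdot)\;,\quad b_w=W(w,\cdot)\;,
\end{equation*}
and let
\begin{equation*}
\mf d(z,w)\;=\;\|\hat a_z-a_w\|+\|\hat b_z-b_w\|\;.
\end{equation*}
When the process steps from $z$ to $w$, the measures $\hat a_z$ and $a_w$ describe the
same instant of the past, while $\hat b_z$ and $b_w$ describe the same instant of the
future.

\begin{lemma}
\label{mart}
Let $(A,B,\Omega)$ be either $(P,K,W)$ or $(P^*,K^*,W^*)$. For every $x\in E$,
\begin{equation*}
\sum_{t=0}^{n-1}\int A^t(x,dy)\,A(y,dy')\,
\big\|A\Omega(y,\cdot)-\Omega(y',\cdot)\big\|\;\le\;s\,n\;.
\end{equation*}
\end{lemma}

\begin{proof}
Let $(\xi_t)$ be the chain with kernel $A$ which starts from $x$. When killed, it is sent
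to a cemetery at which all the kernels vanish. For $1\le k<2n$,
\begin{equation*}
\beta^k_t\;=\;A^{k-t}B(\xi_t,\cdot)\;,\quad0\le t\le k\;,
\end{equation*}
is a martingale whose values are sub-probability measures bounded by $\pi$. Add to $E$ a
point of $\pi$-mass one and place there the missing mass of $\beta^k_t$. This gives a
martingale of probability densities $f_t\le1$ on a space of mass $1+M$. By Jensen's
inequality, $-\log(1+M)\le\int f_t\log f_t\,d\pi\le0$. By the martingale property, the
expected increment of this integral is the expected relative entropy of $f_{t+1}$ with
respect to $f_t$. Thus, by Pinsker's inequality,
\begin{equation*}
\sum_{t=0}^{k-1}\bb E\,\|\beta^k_{t+1}-\beta^k_t\|^2\;\le\;2\log(1+M)\;.
\end{equation*}

On the other hand,
\begin{equation*}
A\Omega(y,\cdot)-\Omega(y',\cdot)\;=\;\frac1n\sum_{j=0}^{n-1}
\big\{A^{j+1}B(y,\cdot)-A^jB(y',\cdot)\big\}A^{n-1-j}\;,
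\end{equation*}
and $A$ contracts the total variation norm. The sum in the statement is therefore at most
\begin{equation*}
\frac1n\sum_{t,j=0}^{n-1}\bb E\,\big\|\beta^{t+j+1}_{t+1}-\beta^{t+j+1}_t\big\|
\;\le\;\Big(\sum_{k=1}^{2n-1}\sum_{t=0}^{k-1}
\bb E\,\|\beta^k_{t+1}-\beta^k_t\|^2\Big)^{1/2}\;,
\end{equation*}
by Schwarz inequality. This is bounded by $\{4n\log(1+M)\}^{1/2}$, and hence by $sn$ in
view of \eqref{par}.
\end{proof}

The next lemma converts estimates for the reversed kernel into estimates along the actual
trajectory. Its meaning is that, whenever the true past is atypical for $P^*$, the entropy
relative to $\pi$ drops, and this cannot happen often. Call a probability measure $\mu$
\emph{regular} if $\mu\le2\pi$. By \eqref{exc}, $\mu P^t$ then has a bounded density with
respect to $\pi$ for every $t$.

\begin{lemma}
\label{transfer}
Let $1\le j\le\ell$, and let $\Phi:E^{j+1}\to[0,1]$ be a Borel function such that
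\begin{equation*}
\int P^*(x_j,dx_{j-1})\cdots P^*(x_1,dx_0)\,\Phi(x_0,\dots,x_j)\;\le\;c
\quad\text{for all }x_j\in E\;.
\end{equation*}
Then, for all regular $\mu$ and all $T\ge1$,
\begin{equation*}
\sum_{t=0}^{T-1}\bb E_\mu\big[\Phi(X_t,\dots,X_{t+j})\big]\;\le\;(2c+s)\,T+\Gamma\;.
\end{equation*}
\end{lemma}

\begin{proof}
Let $F_t$ be the density of $\mu P^t$, and let $H_t=\int F_t\log F_t\,d\pi$, which is finite.
By \eqref{adj}, the law of $(X_t,\dots,X_{t+j})$ is
\begin{equation*}
\theta^{-j}F_t(x_0)\,\pi(dx_j)\,P^*(x_j,dx_{j-1})\cdots P^*(x_1,dx_0)\;.
\end{equation*}
Fix $t$ and abbreviate $\Phi(X_t,\dots,X_{t+j})$ to $\Phi$. The variable
$\Lambda=\theta^jF_{t+j}(X_{t+j})/F_t(X_t)$ is almost surely positive and finite. Since
$F_{t+j}\pi$ is a probability measure and $P^*$ is sub-Markov, the previous formula gives
$\bb E_\mu[\Lambda]\le1$ and $\bb E_\mu[\Lambda\Phi]\le c$. Taking expectations in
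\begin{equation*}
\Phi+\log\Lambda\;\le\;\Lambda e^\Phi-1\;\le\;\Lambda(1+2\Phi)-1\;,
\end{equation*}
we obtain
\begin{equation}
\label{ent}
\bb E_\mu[\Phi]\;\le\;2c+H_t-H_{t+j}+js/\ell\;.
\end{equation}
The case $\Phi=0$, $c=0$, $j=1$ reads $H_{t+1}\le H_t+s/\ell$. Hence $H_t\le\log2+s$ for
$t\le\ell$. By Jensen's inequality, $H_t\ge-\log M$ for all $t$. Consequently,
\begin{equation*}
\sum_{t=0}^{T-1}(H_t-H_{t+j})\;=\;\sum_{t=0}^{j-1}(H_t-H_{T+t})
\;\le\;\ell\,\{\log(2M)+s\}\;\le\;\Gamma\;,
\end{equation*}
and it remains to sum \eqref{ent} over $t$.
\end{proof}

\begin{corollary}
\label{step}
For all regular $\mu$ and all $T\ge1$,
\begin{equation*}
\sum_{t=0}^{T-1}\bb E_\mu\big[\mf d(X_t,X_{t+1})\big]\;\le\;5sT+4\Gamma\;.
\end{equation*}
\end{corollary}

\begin{proof}
Divide time in blocks of length $n$. By Lemma \ref{mart} for $A=P$, the terms
$\|\hat b_{X_t}-b_{X_{t+1}}\|$ contribute at most $sT+n$. For the other terms, let
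\begin{equation*}
\Phi(x_0,\dots,x_n)\;=\;\frac1{2n}\sum_{t=0}^{n-1}\|\hat a_{x_t}-a_{x_{t+1}}\|\;.
\end{equation*}
By Lemma \ref{mart} for $A=P^*$, this function satisfies the hypothesis of Lemma
\ref{transfer} with $j=n$ and $c=s/2$. Each step $(t,t+1)$, $n\le t<T$, appears in $n$ terms
of the sum estimated in that lemma. Thus,
\begin{equation*}
\sum_{t=0}^{T-1}\bb E_\mu\|\hat a_{X_t}-a_{X_{t+1}}\|\;\le\;2n+2\,(2sT+\Gamma)\;.
\end{equation*}
The result follows because $3n\le2\Gamma$.
\end{proof}

\section{Mixtures and product measures}
\label{sec5}

The following lemma is the step at which approximate statements become exact. It is an
elementary relative of the argument used to construct small sets \cite{orey,km}.

\begin{lemma}
\label{rect}
Let $\kappa$ be a probability measure, $A$ and $B$ sub-Markov kernels, and $a$, $b$
sub-probability measures with $b(E)\ge1-\rho$. Assume that
$\|A(w,\cdot)-a\|\le\rho^2$ and $\|B(w,\cdot)-b\|\le\rho^2$ for $\kappa$-almost all $w$.
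Then, there are a measure $\alpha$ and a probability measure $\nu$ such that
$\|a-\alpha\|\le5\rho$ and
\begin{equation*}
\int\kappa(dw)\,A(w,dx)\,B(w,dy)\;\ge\;\alpha(dx)\,\nu(dy)\;.
\end{equation*}
\end{lemma}

\begin{proof}
Let $f_w$ be the density of $A(w,\cdot)\wedge a$ with respect to $a$, and $g_w$ the density
of $B(w,\cdot)\wedge b$ with respect to $b$. Both take values in $[0,1]$. Denote by $\bar f$,
$\bar g$ their averages under $\kappa$. As $\int(1-\bar f)\,da\le\rho^2$, the set
$F=\{\bar f\ge1-\rho\}$ satisfies $a(F^c)\le\rho$. Similarly, $b(G^c)\le\rho$ for
$G=\{\bar g\ge1-\rho\}$. For $x\in F$ and $y\in G$,
\begin{equation*}
\int f_w(x)\,g_w(y)\,\kappa(dw)\;\ge\;\bar f(x)+\bar g(y)-1\;\ge\;1-2\rho\;.
\end{equation*}
The inequality of the lemma thus holds with $\nu=b(\,\cdot\cap G)/b(G)$ and
$\alpha=(1-2\rho)\,b(G)\,a(\,\cdot\cap F)$. Since $b(G)\ge1-2\rho$, we have
$\|a-\alpha\|\le\rho+1-(1-2\rho)^2\le5\rho$.
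\end{proof}

\section{Proof of Theorem \ref{mt1}}
\label{sec6}

We construct the partition first, and then verify the two conditions.

\smallskip\noindent{\bf 1. The partition.} Call a point $z$ \emph{good} if
\begin{equation*}
P\big(z,\{w:\mf d(z,w)\le\eta\}\big)\;\ge\;1-\delta\;.
\end{equation*}
Call $z$, $z'$ \emph{separated} if
$\|\hat a_z-\hat a_{z'}\|+\|\hat b_z-\hat b_{z'}\|>2\eta$. If $z_1,\dots,z_k$ are good and
pairwise separated, the sets $\{w:\mf d(z_i,w)\le\eta\}$ are disjoint by the triangle
inequality. These points are therefore distinguishable, and $k\le N$.

Fix a maximal family $z_1,\dots,z_r$ of good, pairwise separated points. Thus $r\le N$. Let
\begin{equation*}
\ms E_i\;=\;\{w:\mf d(z_i,w)\le3\eta\}\setminus\bigcup_{j<i}\ms E_j\;,\qquad
\Delta\;=\;E\setminus\bigcup_{i}\ms E_i\;.
\end{equation*}

\begin{asser}
\label{delta}
For all regular $\mu$ and all $T\ge1$,
\begin{equation*}
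\sum_{t=0}^{T-1}\bb P_\mu[X_{t+\ell}\in\Delta]\;\le\;\rho\,T+\frac{5\Gamma}{\delta\eta}\;\cdot
\end{equation*}
\end{asser}

\begin{proof}
We claim that for every $z$,
\begin{equation*}
P(z,\Delta)\;\le\;\frac1{\delta\eta}\int P(z,dw)\,\mf d(z,w)\;.
\end{equation*}
If $z$ is not good, the right-hand side is at least $1$. If $z$ is good, by maximality it is
not separated from some $z_i$. Then $\mf d(z,w)\le\eta$ implies $\mf d(z_i,w)\le3\eta$. Hence
$\mf d(z,\cdot)>\eta$ on $\Delta$, which proves the claim. By Corollary \ref{step}, the sum in
the statement is at most $\{5s(T+\ell)+4\Gamma\}/\delta\eta$. To conclude, recall that
$5s=\delta\eta\rho$ and $\ell\le\Gamma$.
\end{proof}

Move to $\Delta$ the sets $\ms E_i$ of $\pi$-measure zero and relabel the others. Assertion
\ref{delta} remains valid because $\mu P^t\ll\pi$. Applied with $T$ large, it shows that at
least one set is left.

\smallskip\noindent{\bf 2. Condition (H1) holds.} Fix $i\in S$. As $3\eta=\rho^2$ and
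$\hat b_{z_i}(E)\ge1-s$, Lemma \ref{rect} applies to
\begin{equation*}
\kappa=\frac{\pi(\,\cdot\cap\ms E_i)}{\pi(\ms E_i)}\;,\quad A(w,\cdot)=a_w\;,\quad
B(w,\cdot)=b_w\;,\quad a=\hat a_{z_i}\;,\quad b=\hat b_{z_i}\;.
\end{equation*}
It provides a measure $\alpha_i$ and a probability measure $\nu'_i$ such that
\begin{equation}
\label{close}
\|a_w-\alpha_i\|\;\le\;6\rho\quad\text{for all }w\in\ms E_i\;,
\end{equation}
and, by \eqref{adj} for the kernel $WP$,
\begin{equation}
\label{prod}
\begin{split}
\theta^\ell\,\pi(dx)\int_{\ms E_i}WP(x,dw)\,W(w,dy)\;&=\;
\int_{\ms E_i}\pi(dw)\,a_w(dx)\,b_w(dy)\\
&\ge\;\pi(\ms E_i)\,\alpha_i(dx)\,\nu'_i(dy)\;.
\end{split}
\end{equation}
In particular $\alpha_i\ll\pi$, and we may define $u_i$ by
\begin{equation}
\label{ui}
\theta^\ell\,u_i(x)\,\pi(dx)\;=\;\pi(\ms E_i)\,\alpha_i(dx)\;.
\end{equation}
Since the Borel $\sigma$-algebra is countably generated, \eqref{prod} implies that
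\begin{equation*}
\int_{\ms E_i}WP(x,dw)\,W(w,\cdot)\;\ge\;u_i(x)\,\nu'_i
\end{equation*}
for all $x$ outside a $\pi$-null set. Set $u_i=0$ on this null set, so that the inequality holds
everywhere. Apply $P$ to both sides and recall from \eqref{W} that $WP\le P^\ell$. This gives
(H1) with $\nu_i=\nu'_iP$.

\smallskip\noindent{\bf 3. Condition (H2) for regular initial laws.} For $w\in\ms E_i$, let
$\Phi(\cdot,w)$ be the density of $(a_w-\alpha_i)^+$ with respect to $(P^*)^\ell(w,\cdot)$. For
$w\in\Delta$, let $\Phi(\cdot,w)=0$. By \eqref{W} we may take $0\le\Phi\le1$. By \eqref{close},
the function $\Phi(x_0,x_\ell)$ satisfies the hypothesis of Lemma \ref{transfer} with $j=\ell$
and $c=6\rho$.

\begin{asser}
\label{defect}
For $\pi$-almost all $x$,
\begin{equation*}
1-u(x)\;\le\;s+\bb P_x[X_\ell\in\Delta]+\bb E_x[\Phi(X_0,X_\ell)]\;.
\end{equation*}
\end{asser}

\begin{proof}
By \eqref{adj} and \eqref{ui}, as measures in $x$,
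\begin{align*}
\theta^\ell\,\pi(dx)\,\big\{WP(x,\Delta^c)-u(x)\big\}
\;&=\;\sum_{i\in S}\int_{\ms E_i}\pi(dw)\,(a_w-\alpha_i)(dx)\\
&\le\;\int_E\pi(dw)\,\Phi(x,w)\,(P^*)^\ell(w,dx)\\
&=\;\theta^\ell\,\pi(dx)\,\bb E_x[\Phi(X_0,X_\ell)]\;.
\end{align*}
On the other hand, $WP(x,\Delta^c)\ge1-s-P^\ell(x,\Delta)$ by \eqref{W}.
\end{proof}

For regular $\mu$, Assertions \ref{delta} and \ref{defect} and Lemma \ref{transfer} yield
\begin{equation}
\label{reg}
\sum_{t=0}^{T-1}\bb E_\mu[1-u(X_t)]\;\le\;(2s+13\rho)\,T+\frac{5\Gamma}{\delta\eta}+\Gamma
\;\le\;14\rho\,T+\frac{6\Gamma}{\delta\eta}\;\cdot
\end{equation}

\smallskip\noindent{\bf 4. Condition (H2) for all initial states.} Fix $x\in E$. The measure
$\mu=K(x,\cdot)/K(x,E)$ is regular, and $P^n(x,\cdot)$ is bounded by $\mu$ plus a measure of mass
at most $s$. Bound the first $n$ terms of the sum by $1$ and use the Markov property at time $n$.
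By \eqref{reg},
\begin{equation*}
\sum_{t=0}^{T-1}\bb E_x[1-u(X_t)]\;\le\;n+sT+14\rho\,T+\frac{6\Gamma}{\delta\eta}
\;\le\;15\rho\,T+\frac{7\Gamma}{\delta\eta}\;\cdot
\end{equation*}
We have $15\rho\le\epsilon$ and, by \eqref{par},
$7\Gamma/\delta\eta\le s^2\ell^2/\delta\eta\le\epsilon\ell^2$. This proves (H2) and Theorem
\ref{mt1}. \qed

\section{Proof of Theorems \ref{mt2} and \ref{mt3}}
\label{sec7}

Only (H1), (H2) and the bound $\epsilon\le1/8$ are used in this section.

\smallskip\noindent{\bf 1. Regeneration.} This step is the splitting argument of \cite{num,an}.
Let $\ms G_k$ be the $\sigma$-algebra generated by $\gamma_1,\dots,\gamma_k$, by the path up to time
$\sigma_k$ and by the first $k-1$ coins. Let $\Psi$ be a bounded function of the path, the gaps and
the coins, and denote by $\Psi_k$ its value on the process seen from time $\sigma_k+2\ell$. By the
Markov property at the two endpoints of the $k$-th window and by \eqref{keep},
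\begin{equation}
\label{split}
\bb E_x\big[\,\mb 1\{Z_k=i\text{ and $Z_k$ is retained}\}\,\Psi_k\,\big|\,\ms G_k\big]
\;=\;u_i(X_{\sigma_k})\,\bb E_{\nu_i}[\Psi]\;.
\end{equation}
The time $\sigma_k$, and the number, the values and the times of the previously retained
observations, are $\ms G_k$-measurable. Summing \eqref{split} over the index of the window in which
a given retained observation occurs, we obtain part (b) of Theorem \ref{mt2}. The next step shows
that all the times $R_k$ are finite.

\smallskip\noindent{\bf 2. The discarded observations.} By \eqref{split}, the $j$-th observation is
discarded with probability $\bb E_x[1-u(X_{\sigma_j})]$. The origin and the right endpoints of the
windows are at distance at least $2\ell$ from each other, so that at most one of them belongs to an
interval $(t-\ell,t]$. As the gaps are uniform, $\sum_j\bb P_x[\sigma_j=t]\le1/\ell$ for all $t$.
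The times $\sigma_j$ are independent of the process, and the $k$-th window ends before $3\ell k$. By
(H2),
\begin{equation*}
\sum_{j=1}^k\bb E_x[1-u(X_{\sigma_j})]\;\le\;\frac1\ell\sum_{t<3\ell k}\bb E_x[1-u(X_t)]
\;\le\;\epsilon\,(3k+\ell)\;.
\end{equation*}
Taking $k=\ell$, we see that the first $\ell$ observations are all discarded with probability at most
$4\epsilon\le1/2$. The scheme starts afresh at the end of each window, whence
$\bb P_x[R_1>3\ell^2j]\le2^{-j}$. This completes the proof of Theorem \ref{mt2}.

In particular, $\bb E_x[R_1]\le6\ell^2$. Let $L=9\ell^2$ and $k(t)=\min\{k:R_k>t\}$. The first window
which ends after time $t$ does so before $t+3\ell$. Restarting the scheme there, we get
\begin{equation*}
\bb E_x[R_{k(t)}]\;\le\;t+L\;,\qquad\bb E_x[(R_1-t)^+]\;\le\;L\,\bb P_x[R_1>t]\;.
\end{equation*}
Integration of the second bound in $t$ and in $x$ gives
\begin{equation}
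\label{second}
\bb E_{\nu_i}[R_1^2]\;\le\;2L\,d(i)\;.
\end{equation}

\smallskip\noindent{\bf 3. Occupation times and the clock.} By Theorem \ref{mt2}(b), both sides of
\eqref{green} are equal to $\sum_{k\ge1}\bb E_x[d(J_k)\,Vf(J_k)]$.

The sequence $R_k-R_1-\bar R_k$ is a martingale for the filtration generated by the triples
$(J_k,R_k,\bar R_k)$. Given that $J_k=i$, its next increment has variance $\bb E_{\nu_i}[R_1^2]$. By
\eqref{second}, its expected quadratic variation up to the stopping time $k(t)$ is at most
\begin{equation*}
2L\,\bb E_x\Big[\sum_{k<k(t)}d(J_k)\Big]\;=\;2L\,\bb E_x[R_{k(t)}-R_1]\;\le\;2L\,(t+L)\;.
\end{equation*}
By Doob's inequality, the left-hand side of \eqref{clock} is bounded by
$L+\{8L(t+L)\}^{1/2}\le3\sqrt{Lt}+4L$, as claimed.

\smallskip\noindent{\bf 4. The resolvent.} Let $\zeta=\sqrt{\lambda L}$. We have to bound the norm in
\eqref{res} by $7\zeta$, and we may assume that $\zeta\le1/2$. Fix $f$ with $|f|\le1$, and define
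three functions on $S$, all bounded by $1$:
\begin{equation*}
g=Vf\;,\qquad h=\bar G_\lambda g\;,\qquad H(i)=\int G_\lambda f\,d\nu_i\;.
\end{equation*}
The resolvent equation for $(Y_t)$ reads
\begin{equation}
\label{req}
h-Qh\;=\;\lambda d\,(g-h)\;.
\end{equation}
Let $Q_\lambda(i,j)=\bb E_{\nu_i}[e^{-\lambda R_1}\mb 1\{J_1=j\}]$. By \eqref{second},
$\lambda^2\,\bb E_{\nu_i}[R_1^2]/2\le\zeta^2\lambda d(i)$. Hence, by Theorem \ref{mt2}(b), by
\eqref{req} and by a Taylor expansion,
\begin{align*}
(I-Q_\lambda)H(i)\;&=\;\bb E_{\nu_i}\Big[\lambda\int_0^{R_1}e^{-\lambda t}f(X_t)\,dt\Big]
\;=\;\lambda d(i)\,g(i)+\mf e_1(i)\;,\\
(I-Q_\lambda)h(i)\;&=\;\lambda d(i)\,g(i)
+\lambda\,\bb E_{\nu_i}\big[R_1\{h(J_1)-h(i)\}\big]+\mf e_2(i)\;,
\end{align*}
where $|\mf e_1|$ and $|\mf e_2|$ are at most $\zeta^2\lambda d$. Let
$v(i)=\bb E_{\nu_i}[\{h(J_1)-h(i)\}^2]$. By Schwarz inequality and \eqref{second},
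\begin{equation}
\label{diff}
\big|(I-Q_\lambda)(H-h)\big|\;\le\;2\zeta^2\lambda d+\zeta\sqrt{2\lambda d\,v}
\;\le\;\zeta\,\big(2\lambda d+v/2\big)\;.
\end{equation}

The matrix $(I-Q_\lambda)^{-1}=\sum_kQ_\lambda^k$ is nonnegative. Since
$(I-Q_\lambda)1\ge(1-\zeta^2)\lambda d$, we have $(I-Q_\lambda)^{-1}\lambda d\le4/3$. By \eqref{req},
and because $(Q-Q_\lambda)h^2\le\lambda d$,
\begin{equation*}
v\;=\;Qh^2-h^2+2h\,(h-Qh)\;\le\;-(I-Q_\lambda)h^2+5\lambda d\;.
\end{equation*}
Thus $(I-Q_\lambda)^{-1}v\le20/3$, and \eqref{diff} gives $|H-h|\le6\zeta$. Finally, by regeneration at
time $R_1$,
\begin{equation*}
|G_\lambda f(x)-UH(x)|\;\le\;2\lambda\,\bb E_x[R_1]\;\le\;2\zeta^2\;\le\;\zeta\;.
\end{equation*}
Therefore $|G_\lambda f-Uh|\le7\zeta$, which completes the proof of Theorem \ref{mt3}. \qed

\begin{proof}[Proof of Corollary \ref{cor}]
Apply Theorems \ref{mt1} and \ref{mt3} with $\epsilon=1/8$ and with $\tau_a$ as the unit of time. The
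lag is bounded uniformly in $a$, so that the limit follows from \eqref{res}. We may assume that no
$u_j$ vanishes identically, since otherwise $\ms E_j$ can be moved to $\Delta$. All entries of
$P^a_{\tau_a}$ are positive, and hence $Q(i,j)\ge\bb E_{\nu_i}[u_j(X_{\gamma_1})]>0$. All jump rates of
$(Y^a_t)$ are thus positive. Pass to a subsequence along which $r$ is constant. By a diagonal argument,
the countably many ratios of monomials in the rates converge in $[0,\infty]$ along a further
subsequence.
\end{proof}

\section{Proof of Theorem \ref{mt4}}
\label{sec8}

\noindent{\bf 1. The number of states.} Let $x_1,\dots,x_k$ be distinguishable for $P^{3\ell^2}$, with
sets $D_1,\dots,D_k$. By (H2) for $T=\ell^2$, there is $t<\ell^2$ such that
$\sum_j\bb E_{x_j}[1-u(X_t)]\le2\epsilon k$. Let $\tilde\nu_i=\nu_iP^{3\ell^2-t-2\ell}$. By (H1), the
measure $P^{3\ell^2}(x_j,\cdot)$ is the sum of $\sum_i\bb E_{x_j}[u_i(X_t)]\,\tilde\nu_i$ and of a
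measure of mass $\bb E_{x_j}[1-u(X_t)]$. As the sets $D_j$ are disjoint,
\begin{equation*}
(1-\delta)\,k\;\le\;\sum_{i\in S}\sum_{j=1}^k\tilde\nu_i(D_j)+2\epsilon k\;\le\;r+2\epsilon k\;,
\end{equation*}
which proves part (a).

\smallskip\noindent{\bf 2. The lag.} Fix an integer $q>4C_0$. By a theorem of Erd\H{o}s and Sachs
\cite{es}, there are $c'>0$ and arbitrarily large $2q$-regular graphs whose girth is at least
$c'\log|E|$, where $E$ is the set of vertices. Orient the edges along Eulerian circuits, so that each
vertex has $q$ incoming and $q$ outgoing edges. Let $P$ be the walk which follows a uniformly chosen
outgoing edge. The uniform measure is stationary.

Vertices with disjoint sets of successors are distinguishable, and a greedy choice gives
$N\ge|E|/q^2$. Each set $D_i$ has at least $q/2$ points, so that $N\le2|E|/q$.

\begin{asser}
If the girth is larger than $8\ell+1$, then $\sum_xu_i(x)\le1$ for every $i\in S$.
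\end{asser}

\begin{proof}
Let $k=2\ell$, let $A=\{u_i>0\}$, which we may assume to contain a point $x_0$, and let $B$ be the
support of $\nu_i$. By (H1), each point of $A$ is joined to each point of $B$ by an oriented path of
length $k$. All such paths lie in the ball of radius $2k$ around $x_0$, which is a tree. They are
therefore unique, and $P^k(x,y)=q^{-k}$ on $A\times B$.

We claim that $|A|\,|B|\le q^k$. This is clear if $B$ is a singleton. Otherwise, let $z$ be the last
vertex common to all the paths from $x_0$ to $B$, reached after $j$ steps. Then $|B|\le q^{k-j}$. Choose
$y$, $y'\in B$ whose paths separate at $z$. The vertex $z$ is the only one on the geodesic between $y$ and
$y'$ at which both edges of the geodesic point outwards. For any $x\in A$, the paths from $x$ to $y$ and
to $y'$ separate at a vertex with this property, that is, at $z$. Hence $x$ leads to $z$ in $j$ steps, and
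$|A|\le q^j$. This proves the claim, and
\begin{equation*}
\sum_xu_i(x)\;=\;\sum_{x\in A}\sum_{y\in B}u_i(x)\,\nu_i(y)\;\le\;|A|\,|B|\,q^{-k}\;\le\;1\;.
\qedhere
\end{equation*}
\end{proof}

Average (H2) over $x$ and let $T\uparrow\infty$ to obtain $\sum_xu(x)\ge(1-\epsilon)|E|$. If the girth
were larger than $8\ell+1$, the assertion would give $r\ge|E|/2\ge qN/4>C_0N$. A reduction with
$r\le C_0N$ must therefore satisfy $9\ell\ge8\ell+1\ge c'\log|E|\ge c'\log N$. This proves part (b). \qed

\end{document}
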